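\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Time and Mass Balance for a Driven Tagged Particle\\
in the Symmetric Exclusion Process with Removals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tagged particle is driven to the right through a symmetric exclusion process on $\ZZ$, and every particle that jumps over it is deleted. For its displacement, Wang proved a law of large numbers, a large deviation principle and, under a drift condition, a functional central limit theorem. We give short proofs of all three theorems that use neither invariant measures nor regeneration times. The law of large numbers is obtained for every initial configuration that has a density. The central limit theorem is obtained without the drift condition and with an explicit variance.
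\end{abstract}

\section{Introduction}

Place a tagged particle at the origin of $\ZZ$ and red particles on some of the positive sites. The red particles attempt symmetric jumps of sizes $1$ and $2$, at rates $p_1$ and $p_2$ in each direction. The tagged particle attempts unit jumps to the right at rate $q$. A jump to an occupied site is cancelled, and a red particle that lands behind the tagged particle is removed. The object of interest is the position $X_t$ of the tagged particle for large $t$.

When the tagged particle has the same rates as the others and nothing is removed, the Bernoulli measures are invariant for the environment seen from it. The classical limit theorems \cite{Ar,KV,Sa} are set in this equilibrium. A drive destroys the invariance, and much less is known. Landim, Olla and Volchan \cite{LOV} treated the driven nearest-neighbor model on $\ZZ$, where $X_t$ is of order $\sqrt t$.

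The model with removals is due to Wang \cite{W}, whose proofs are the only ones we know. There, the law of large numbers comes from an auxiliary three-color process: one constructs an ergodic measure for it, computes a marginal, and shows that the initial state is recurrent. The large deviation principle is contracted from one in eight dimensions, which uses this ergodic theory for a five-parameter family of dynamics. The central limit theorem uses a second auxiliary process and regeneration times, as in work on front propagation \cite{CQR,JMR}. It requires the speed to exceed $p_1+3p_2$, and the remaining case is left open \cite[Remark 4]{W}.

In this article we count removals instead. Let $R_t$ be the number of particles removed by time $t$, and let $S_k$ be the initial number of particles in $[1,k]$. We prove two balance relations,
\begin{equation}\label{eq:idea}
\frac{X_t}{q}+\frac{R_t}{p_2}\approx t
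\qquad\text{and}\qquad
R_t\approx S_{X_t}.
\end{equation}
The first holds because at every moment the system is waiting either for a step or for a removal. The second says that the removed particles are about as many as those that started in the region already crossed. Each relation is proved with one martingale, uniformly in the initial configuration. Together they give the speed at once, and a one-parameter tilt gives the large deviations. The central limit theorem needs a sharper form of the second relation, which comes from one Lyapunov function.

Several ingredients are borrowed. Relating a tagged particle to a current, and estimating the current with a piecewise linear test function, is a known technique for nearest-neighbor systems \cite{RV,JL}. Dembo and Tsai \cite{DT} locate an absorbing front among independent walkers by comparing absorbed mass with initial mass. From \cite{W} we take the picture of cups whose contents are revealed next to the tagged particle, the reading of the inverse speed as a mean time spent there, and the idea of changing the rates at that site. Lowering both rates by the same amount corresponds to a choice of parameters in \cite[Section 5]{W}. The correction factor in our Lyapunov function resembles a test function in \cite[Lemma 4.3]{W}. No result of these papers is used in our proofs. The ergodic measures and the eight-dimensional large deviation principle of \cite{W} are bypassed here, not reproved.

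\section{Notations and Main Results}\label{sec:results}

We assume the following.
\begin{enumerate}[label=A\arabic*]
\item The red jump rates are $p(\pm1)=p_1\ge0$, $p(\pm2)=p_2>0$, and $p(z)=0$ otherwise.
\item The tagged particle jumps only by $+1$, at rate $q>0$ (called $q_1$ in \cite{W}).
\item Initially the positive sites are occupied independently with probability $\rho\in[0,1]$.
\end{enumerate}
For $x\ge1$, let $\xi_t(x)\in\{0,1\}$ be the occupation of the site $X_t+x$. In this frame a red particle can pass the tagged particle only by jumping from $1$ to $-1$, so a particle at site $1$ is removed at rate $r=p_2$. The generator of $\xi_t$ is
\begin{equation}\label{eq:gen}
\begin{split}
Lf(\xi)={}&\sum_{0<x<y}p(y-x)\,[f(\xi^{x,y})-f(\xi)]\\
&+q(1-\xi(1))\,[f(\xi(\cdot+1))-f(\xi)]+r\,\xi(1)\,[f(\xi^{1})-f(\xi)],
\end{split}
\end{equation}
where $\xi^{x,y}$ is $\xi$ with the values at $x,y$ exchanged and $\xi^1$ is $\xi$ with site $1$ emptied. We call the three kinds of transitions \emph{exchanges}, \emph{shifts} and \emph{removals}. Thus $X_t$ counts shifts and $R_t$ counts removals. We put $S_k=\sum_{x=1}^k\xi_0(x)$. All proofs are written for arbitrary $q,r>0$, because Section \ref{sec:ldp} changes these two rates while keeping $p(\cdot)$ fixed.

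We use the stirring construction \cite[Chapter VIII]{Li}. Take independent Poisson clocks $\mathcal N_{x,y}$ ($0<x<y$), $\mathcal C$ and $\mathcal D$, with rates $p(y-x)$, $q$ and $r$, independent of $\xi_0$. A ring of $\mathcal N_{x,y}$ causes an exchange. A ring of $\mathcal C$ causes a shift if site $1$ is vacant, and a ring of $\mathcal D$ causes a removal if it is occupied. We write $\PP^\xi$ for the law when $\xi_0=\xi$, and $\PP$ for the law under A3. Since $X_t\le\mathcal C_t$,
\begin{equation}\label{eq:poisson}
\PP^\xi(X_t>u)\le e^{(e-1)qt-u}.
\end{equation}

The following three theorems contain Theorems 2.1, 2.2 and 2.3 of \cite{W}, respectively. We begin with the speed.

\begin{theorem}\label{thm:lln}
Assume A1 and A2. If $\xi$ satisfies $k^{-1}\sum_{x=1}^k\xi(x)\to\rho$, then
\[
\lim_{t\to\infty}\frac{X_t}{t}=m:=\Big(\frac1q+\frac{\rho}{p_2}\Big)^{-1},\qquad\PP^\xi\text{-a.s.}
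\]
In particular, under A3 this limit holds $\PP$-a.s.
\end{theorem}

The fluctuations are Gaussian for all values of the parameters. The condition $m>p_1+3p_2$ of \cite{W} is not needed.

\begin{theorem}\label{thm:clt}
Assume A1--A3, and let $B$ be a standard Brownian motion. Under $\PP$, in the Skorokhod space $D[0,\infty)$,
\[
\Big(\frac{X_{nt}-mnt}{\sqrt n}\Big)_{t\ge0}\Longrightarrow(\sigma B_t)_{t\ge0},
\qquad
\sigma^2=m^3\Big(\frac1{q^2}+\frac{\rho(2-\rho)}{p_2^2}\Big)>0.
\]
\end{theorem}

For the large deviations, let $\theta_*=\min(q,p_2)$ if $\rho>0$ and $\theta_*=q$ if $\rho=0$. For $\theta<\theta_*$ and $y\in\mathbb R$, define
\begin{equation}\label{eq:rate}
\Lambda(\theta)=\ln\frac{q}{q-\theta}+\ln\Big(1-\rho+\frac{\rho\,p_2}{p_2-\theta}\Big),
\qquad
\II(y)=\sup_{\theta<\theta_*}\{\theta-y\Lambda(\theta)\},
\end{equation}
where the second logarithm is read as $0$ if $\rho=0$.

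\begin{theorem}\label{thm:ldp}
Assume A1--A3. Then $\II$ is a good rate function, and every Borel set $\Gamma\subset\mathbb R$ satisfies
\[
-\inf_{\Gamma^\circ}\II\le\liminf_{t\to\infty}\frac1t\ln\PP\Big(\frac{X_t}t\in\Gamma\Big)
\le\limsup_{t\to\infty}\frac1t\ln\PP\Big(\frac{X_t}t\in\Gamma\Big)\le-\inf_{\overline\Gamma}\II .
\]
\end{theorem}

\begin{remark}\label{rm:renewal}
Let $Z=E/q+YE'/p_2$, where $E,E',Y$ are independent, $E$ and $E'$ are standard exponential, and $Y$ is Bernoulli$(\rho)$. Then $m=1/\EE Z$, $\sigma^2=m^3\operatorname{Var}Z$ and $\Lambda(\theta)=\ln\EE e^{\theta Z}$. So all three answers are those of a renewal process with waiting time $Z$. In particular $\Lambda$ is convex, $\Lambda(0)=0$ and $\Lambda'(0)=1/m$.
\end{remark}

Section \ref{sec:balance} makes the relations \eqref{eq:idea} precise, and Section \ref{sec:lln} deduces Theorem \ref{thm:lln}. Sections \ref{sec:clt} and \ref{sec:ldp} prove Theorems \ref{thm:clt} and \ref{thm:ldp}, and are independent of each other.

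\section{Two Balance Relations}\label{sec:balance}

The first lemma accounts for the elapsed time.

\begin{lemma}[Time balance]\label{lm:time}
Under every $\PP^\xi$, the process $M_t=X_t/q+R_t/r-t$ is a martingale with quadratic variation $[M]_t=X_t/q^2+R_t/r^2$, and $\EE^\xi M_t^2\le(1/q+1/r)\,t$.
\end{lemma}

\begin{proof}
We have $X_t=\int_0^t(1-\xi_{s-}(1))\,d\mathcal C_s$ and $R_t=\int_0^t\xi_{s-}(1)\,d\mathcal D_s$. The compensators of $X_t/q$ and $R_t/r$ are therefore $\int_0^t(1-\xi_s(1))\,ds$ and $\int_0^t\xi_s(1)\,ds$, which add up to $t$. The formula for $[M]$ holds because $X$ and $R$ never jump together. Finally $\EE^\xi M_t^2=\EE^\xi[M]_t$, while $\EE^\xi X_t\le qt$ and $\EE^\xi R_t\le rt$.
\end{proof}

The second lemma accounts for the particles.

\begin{lemma}[Mass balance]\label{lm:mass}
For every $\delta>0$,
\[
\lim_{t\to\infty}\frac1t\ln\,\sup_\xi\PP^\xi\big(|R_t-S_{X_t}|>\delta t\big)=-\infty .
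\]
\end{lemma}

\begin{proof}
We work in the fixed frame: let $\eta_s(x)=\xi_s(x-X_s)$ for $x>X_s$, and $\eta_s(x)=0$ for $x\le X_s$. Fix integers $k\ge0$ and $\ell\ge1$, and put
\[
f(x)=\frac{(k+2+\ell-x)_+-(k+2-x)_+}{\ell},
\qquad
F_s=R_s+\sum_{x\in\ZZ}f(x)\eta_s(x).
\]
The function $f$ equals $1$ up to $k+2$ and then falls linearly to $0$ in $\ell$ steps. As $\sum_{x>k}f(x)\le2\ell$,
\begin{equation}\label{eq:ends}
0\le F_0-S_k\le2\ell,
\qquad\text{and}\qquad
0\le F_t-R_t\le2\ell\quad\text{on }\{X_t=k\}.
\end{equation}

Suppose $X_s\le k$. A step of the tagged particle does not change $\eta$, so it does not change $F$. A removal takes a particle from the site $X_s+1$, where $f=1$, so it does not change $F$ either. An exchange between $x$ and $y$, where $X_s<x<y$, changes $F$ by
\[
d_{x,y}=(\eta_s(x)-\eta_s(y))(f(y)-f(x)).
\]
This expression vanishes when $x\le X_s$ and $y\le x+2$, since then $f(x)=f(y)=1$. We may therefore sum over all pairs $x<y$ in $\ZZ$.

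Let $\Delta f(x)=\sum_zp(z)(f(x+z)-f(x))$ and $c_p=p_1+4p_2$. Applied to $(j-x)_+$, the operator $\Delta$ gives the values $p_2,\ p_1+2p_2,\ p_2$ at $x=j-1,\ j,\ j+1$, and zero elsewhere. So $\Delta f$ is a difference of two nonnegative functions, each with sum $c_p/\ell$. Hence
\[
\Big|\sum_{x<y}p(y-x)\,d_{x,y}\Big|=\Big|\sum_x\eta_s(x)\Delta f(x)\Big|\le\frac{c_p}{\ell}.
\]
Since $0\le f(x)-f(x+z)\le z/\ell$ for $z=1,2$, we also have
\[
\sum_{x<y}p(y-x)\,d_{x,y}^2\le\sum_{z=1,2}p_z\,\frac z\ell\sum_x\big(f(x)-f(x+z)\big)=\frac{c_p}{\ell}.
\]
Let $|\lambda|\le\ell/2$. The inequality $e^u-1\le u+u^2$ for $|u|\le1$ gives
\[
\sum_{x<y}p(y-x)\big(e^{\lambda d_{x,y}}-1\big)\le b:=(|\lambda|+\lambda^2)\,c_p/\ell .
\]
Thus $\exp(\lambda(F_s-F_0)-bs)$, stopped when $X$ reaches $k+1$, is a positive supermartingale. On $\{X_t=k\}$ it has not been stopped by time $t$, so \eqref{eq:ends} yields
\[
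\EE^\xi\big[e^{\lambda(R_t-S_k)};\,X_t=k\big]\le\exp\big(2|\lambda|\ell+(|\lambda|+\lambda^2)\,c_pt/\ell\big).
\]

Now fix $\lambda>0$, let $t$ be large, and take $\ell=\lceil\sqrt t\,\rceil$. Apply Markov's inequality with $\lambda$ and $-\lambda$, sum over $k\le t^2$, and use \eqref{eq:poisson} for larger $k$. With a constant $C_\lambda$ independent of $\xi$ and $t$, we get
\[
\PP^\xi\big(|R_t-S_{X_t}|>\delta t\big)\le2(t^2+1)\,e^{-\lambda\delta t+C_\lambda\sqrt t}+e^{(e-1)qt-t^2}.
\]
The lemma follows because $\lambda$ is arbitrary.
\end{proof}

\section{Law of Large Numbers for $X_t$}\label{sec:lln}

Put $T_j=j/q+S_j/r$. Eliminating $R_t$ between the two balance relations gives
\begin{equation}\label{eq:T}
T_{X_t}-t=M_t-\frac{R_t-S_{X_t}}{r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
Let $t\to\infty$ along the squares $t=n^2$. By Lemmas \ref{lm:time} and \ref{lm:mass}, Chebyshev's inequality and the Borel--Cantelli lemma, both terms on the right of \eqref{eq:T} are $o(t)$ almost surely. Hence $T_{X_t}/t\to1$, and in particular $X_t\to\infty$. By hypothesis $S_j/j\to\rho$, so $T_j/j\to1/m$. Therefore
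\begin{equation}\label{eq:lln}
\frac{X_t}{t}\to m\qquad\text{and}\qquad\frac{R_t}{t}\to\rho m\qquad\text{a.s.}
\end{equation}
Since $X$ and $R$ are nondecreasing and $(n+1)^2/n^2\to1$, these limits hold along all real $t$. Under A3, almost every initial configuration satisfies $S_j/j\to\rho$.
\end{proof}

\section{Revealed Cups and Functional Central Limit Theorem}\label{sec:clt}

We now need a mass balance with error $o(\sqrt t)$. We obtain it by listing the initial occupation variables in the order in which the tagged particle meets them.

As in \cite{W}, put a cup on each site $x\ge1$ of the moving frame, with label $x$ and content $\xi_0(x)$. An exchange swaps two cups. A removal empties the cup at site $1$. A shift discards the empty cup at site $1$ and moves all the others one step left. We call a cup \emph{revealed} from the first time it stands at site $1$.

Let $A_t$ be the set of sites holding revealed cups, and let $N_t=|A_t|$. Note that $A_0=\{1\}$ and $1\in A_t$ always. Let $Y_j$ be the initial content of the $j$-th cup to be revealed, and let $\widetilde S_k=Y_1+\dots+Y_k$. All the $Y_j$ are defined. Indeed, among the clocks $\mathcal C,\mathcal D,\mathcal N_{1,2},\mathcal N_{1,3}$, a ring of $\mathcal D$ is almost surely followed directly by a ring of $\mathcal C$ infinitely often, and this forces a shift whatever the cups contain.

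\begin{lemma}\label{lm:cups}
Under $\PP$, the sequence $Y=(Y_j)$ is i.i.d.\ Bernoulli$(\rho)$, and $M$ is a martingale conditionally on $Y$. Moreover $|R_t-\widetilde S_{X_t}|\le N_t$ for all $t$.
\end{lemma}

\begin{proof}
The dynamics consults only the content of the cup at site $1$. Fix the clocks and $y_1,\dots,y_j\in\{0,1\}$, and run the dynamics giving the $i$-th revealed cup the content $y_i$. This determines the distinct labels $x_1,\dots,x_j$ of the first $j$ revealed cups. By induction on $j$,
\[
\{Y_1=y_1,\dots,Y_j=y_j\}=\{\xi_0(x_1)=y_1,\dots,\xi_0(x_j)=y_j\}.
\]
So, given the clocks, $Y$ is i.i.d.\ Bernoulli$(\rho)$. In particular $Y$ is independent of the clocks. The path $(\xi_s(1))_{s\le t}$ is a function of $Y$ and of the clocks up to time $t$, so the proof of Lemma \ref{lm:time} applies conditionally on $Y$.

By time $t$ exactly $X_t+N_t$ cups have been revealed. They initially held $\widetilde S_{X_t+N_t}$ particles. Of these, $R_t$ have been removed and the rest lie in the $N_t$ cups on $A_t$. Thus both $R_t$ and $\widetilde S_{X_t}$ lie between $\widetilde S_{X_t+N_t}-N_t$ and $\widetilde S_{X_t+N_t}$.
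\end{proof}

The next lemma shows that $N_t$ is at most of order $\ln t$. Shifts pull the revealed cups to the left, but only when site $1$ is vacant. We therefore add to their weight a small penalty for an occupied site $1$, which a removal takes away.

\begin{lemma}\label{lm:few}
There are $a,C>0$ such that $\PP(\sup_{s\le t}N_s\ge h)\le C(1+t)e^{-ah}$ for all $t,h\ge0$.
\end{lemma}

\begin{proof}
For $0<a\le1$, put $\kappa=a^{3/2}$ and
\[
V=\sum_{x\in A}e^{ax},\qquad\Phi=(1+\kappa\,\xi(1))\,V,\qquad\gamma=\sum_zp(z)(e^{az}-1).
\]
By symmetry of $p(\cdot)$, $0\le\gamma=O(a^2)$. Let $L$ now denote the generator of the pair $(\xi_t,A_t)$, and let $C$ denote constants that depend only on the rates. There are four contributions to $L\Phi$.
\begin{itemize}
\item Exchanges among the sites $\ge2$ leave $\xi(1)$ unchanged and give $V$ the drift
\[
\sum_{x\in A,\,x\ge2}\ \sum_{y\ge2}p(y-x)(e^{ay}-e^{ax})\le\gamma V+C,
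\]
because the inner sum equals $\gamma e^{ax}$ for $x\ge4$. They contribute at most $2\gamma V+C$.
\item An exchange of site $1$ with $y\in\{2,3\}$ replaces $A$ by $A\cup\{y\}$. The increment of $\Phi$ is at most $\kappa(1-\xi(1))V+C$. The total rate is $p_1+p_2$.
\item A shift, at rate $q(1-\xi(1))$, replaces $V$ by at most $e^{-a}V+e^a$. The increment of $\Phi$ is at most $((1+\kappa)e^{-a}-1)V+C$.
\item A removal, at rate $r\xi(1)$, has increment $-\kappa V$.
\end{itemize}
Adding them,
\[
L\Phi\le C+V\cdot
\begin{cases}
2\gamma-r\kappa,&\xi(1)=1,\\
2\gamma+(p_1+p_2)\kappa+q\big((1+\kappa)e^{-a}-1\big),&\xi(1)=0.
\end{cases}
\]
The two coefficients are $-ra^{3/2}+O(a^2)$ and $-qa+O(a^{3/2})$. Fix $a$ so small that both are negative. Then $L\Phi\le C$.

Let $\tau$ be the first time that $\max A_s\ge h$. Up to $\tau$, the process $\Phi$ is bounded and jumps at a bounded rate. Dynkin's formula gives
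\[
e^{ah}\,\PP(\tau\le t)\le\EE\,\Phi_{t\wedge\tau}\le2e+Ct.
\]
This proves the lemma, because $N_s\le\max A_s$.
\end{proof}

Besides Donsker's theorem, we use two textbook facts about convergence in $D[0,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item If a c\`adl\`ag martingale $M$ with $M_0=0$ has uniformly bounded jumps, and $[M]_t/t$ tends to a constant $v$ in probability, then $M_{n\cdot}/\sqrt n\Rightarrow\sqrt v\,B$ \cite[Theorem 7.1.4]{EK}.
\item Suppose $(U^n,W^n)\Rightarrow(U,W)$ with $U,W$ continuous, and nondecreasing c\`adl\`ag processes $\varphi^n\ge0$ converge locally uniformly in probability to a deterministic continuous $\varphi$. Then $(U^n,W^n\circ\varphi^n)\Rightarrow(U,W\circ\varphi)$ (random change of time, \cite[Section 14]{Bi}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Put
\[
U^n_t=\frac{M_{nt}}{\sqrt n},\qquad
W^n_t=\frac{\widetilde S_{\lfloor nt\rfloor}-\rho\lfloor nt\rfloor}{\sqrt n},\qquad
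\varphi^n(t)=\frac{X_{nt}}n .
\]
Since $X_t/m-t=M_t-(R_t-\rho X_t)/r$, we have
\begin{equation}\label{eq:decomp}
\frac{X_{nt}-mnt}{m\sqrt n}=U^n_t-\frac1r\,W^n_{\varphi^n(t)}-\frac{R_{nt}-\widetilde S_{X_{nt}}}{r\sqrt n}.
\end{equation}
By Lemmas \ref{lm:cups} and \ref{lm:few}, the last term tends to $0$ locally uniformly in probability.

By \eqref{eq:lln}, $[M]_t/t\to v:=m(1/q^2+\rho/r^2)$ almost surely. So Lemma \ref{lm:cups} and (i) give $U^n\Rightarrow\sqrt v\,B$ conditionally on $Y$, for almost every $Y$. By Donsker's theorem, $W^n\Rightarrow\sqrt{\rho(1-\rho)}\,B'$ for a standard Brownian motion $B'$. As $W^n$ is a function of $Y$ and the conditional limit law of $U^n$ does not depend on $Y$, the pair converges jointly, with $B$ and $B'$ independent.

Again by \eqref{eq:lln}, $\varphi^n(t)\to mt$ locally uniformly, almost surely. By (ii), the process \eqref{eq:decomp} converges to a Brownian motion with variance parameter
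\[
v+\frac{m\rho(1-\rho)}{r^2}=m\Big(\frac1{q^2}+\frac{\rho(2-\rho)}{r^2}\Big)=\frac{\sigma^2}{m^2}.\qedhere
\]
\end{proof}

\section{Large Deviation Principle}\label{sec:ldp}

We follow the usual proof of Cram\'er's theorem by a change of measure \cite[Section 2.2]{DZ}. If $\rho=0$ there are no removals and $r$ is irrelevant, so we take $r=q$ in that case. Then $\theta_*=\min(q,r)$ always.

\subsection{Two Lemmas on a Tilted Process}

For $\theta<\theta_*$, put
\[
\alpha=\frac q{q-\theta},\qquad\beta=\frac r{r-\theta},\qquad\phi=1-\rho+\rho\beta,\qquad\rho_\theta=\frac{\rho\beta}{\phi}.
\]
Then
\begin{equation}\label{eq:deriv}
\Lambda(\theta)=\ln(\alpha\phi),\qquad\Lambda'(\theta)=\frac1{q-\theta}+\frac{\rho_\theta}{r-\theta}.
\end{equation}
Fix $y\ge0$ and $\delta>0$, and let $k=\lfloor yt\rfloor$. Let $\QQ_t$ be the law of the process with rates $q-\theta$ and $r-\theta$ in place of $q$ and $r$, started from the product measure with density $\rho_\theta$ on $[1,k]$ and $\rho$ elsewhere. We compare $\PP$ and $\QQ_t$ on the event
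\[
G_t=\big\{|X_t-yt|\le\delta t,\ |R_t-S_{X_t}|\le\delta t\big\}.
\]

\begin{lemma}\label{lm:tilt}
We have $\PP(G_t)=\QQ_t(G_t)\exp\big(-t(\theta-y\Lambda(\theta))+O(\delta t+1)\big)$, where the implied constant does not depend on $t$ or $\delta$.
\end{lemma}

\begin{proof}
Given $\xi_0$ and the exchange clocks, the path of $(X,R)$ on $[0,t]$ determines that of $\xi$. With respect to Lebesgue measure on the jump times, each possible path has likelihood
\[
q^{X_t}\,r^{R_t}\exp\Big(-\int_0^t\big[q(1-\xi_s(1))+r\xi_s(1)\big]\,ds\Big).
\]
Lowering both $q$ and $r$ by $\theta$ multiplies this by $\alpha^{-X_t}\beta^{-R_t}e^{\theta t}$. The new initial law has density $\beta^{S_k}\phi^{-k}$ with respect to the old one. Hence, on the $\sigma$-field generated by $\xi_0$, the exchange clocks and $(X_s,R_s)_{s\le t}$,
\[
\frac{d\QQ_t}{d\PP}=e^{\theta t-k\Lambda(\theta)}\,\alpha^{k-X_t}\,\beta^{S_k-R_t}.
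\]
On $G_t$ we have $|k-X_t|\le\delta t+1$ and $|S_k-R_t|\le2\delta t+1$, and the lemma follows.
\end{proof}

A suitable tilt makes $G_t$ typical.

\begin{lemma}\label{lm:typical}
If $y>0$, there is $\theta<\theta_*$ with $\Lambda'(\theta)=1/y$. For this $\theta$ and every $\delta>0$, $\QQ_t(G_t)\to1$.
\end{lemma}

\begin{proof}
By \eqref{eq:deriv}, $\Lambda'$ is continuous, tends to $0$ as $\theta\to-\infty$, and tends to $\infty$ as $\theta\uparrow\theta_*$. So $\theta$ exists.

Lemmas \ref{lm:time} and \ref{lm:mass} hold for the new rates and are uniform in the initial configuration, so they apply under $\QQ_t$. Put $T^\theta_j=j/(q-\theta)+S_j/(r-\theta)$. These lemmas and \eqref{eq:T} show that $(R_t-S_{X_t})/t\to0$ and $T^\theta_{X_t}/t\to1$ in $\QQ_t$-probability. Under $\QQ_t$ the variable $S_k$ is binomial with parameters $k$ and $\rho_\theta$, so also $T^\theta_k/t\to y\Lambda'(\theta)=1$ in probability. Since $S_j$ is nondecreasing in $j$,
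\[
|X_t-k|\le(q-\theta)\,|T^\theta_{X_t}-T^\theta_k|.
\]
Therefore $X_t/t\to y$ in $\QQ_t$-probability.
\end{proof}

\subsection{Proof of the Large Deviation Principle}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
\emph{S1. The rate function.} As a supremum of affine functions, $\II$ is convex and lower semicontinuous. Taking $\theta=0$ shows $\II\ge0$, and $\II(m)=0$ by Remark \ref{rm:renewal}. Letting $\theta\uparrow\theta_*$ gives $\II(y)=\infty$ for $y<0$. Taking $\theta=-1$ shows that $\II(y)\to\infty$ as $y\to\infty$. So the sublevel sets of $\II$ are compact.

\emph{S2. Upper bound.} Let $y\ge0$. By Lemma \ref{lm:mass}, the probabilities of $G_t$ and of $\{|X_t-yt|\le\delta t\}$ differ by a superexponentially small amount. Use Lemma \ref{lm:tilt} with $\QQ_t(G_t)\le1$, let $\delta\downarrow0$, and then optimize over $\theta$. This gives
\[
\lim_{\delta\downarrow0}\limsup_{t\to\infty}\frac1t\ln\PP\big(|X_t/t-y|\le\delta\big)\le-\II(y).
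\]
A finite cover yields the upper bound for compact subsets of $[0,\infty)$. It extends to all closed sets by \eqref{eq:poisson} and $X_t\ge0$.

\emph{S3. Lower bound.} Let $\Gamma$ be open and $y\in\Gamma$. If $y>0$, then $G_t\subset\{X_t/t\in\Gamma\}$ for small $\delta$. Lemmas \ref{lm:tilt} and \ref{lm:typical} give, on letting $\delta\downarrow0$,
\[
\liminf_{t\to\infty}\frac1t\ln\PP(X_t/t\in\Gamma)\ge-\big(\theta-y\Lambda(\theta)\big)\ge-\II(y).
\]
If $y=0$, apply this to a point $y'\in\Gamma\cap(0,m)$, for which $\II(y')\le\II(0)$ by convexity and $\II(m)=0$. If $y<0$, there is nothing to prove.
\end{proof}

We close with a comparison that is not needed for the theorems.

\begin{remark}
For $\rho>0$ and $y\ge0$, the rate function of \cite{W} is the infimum of $\sum_{i=1}^5H(x_i|u_i)$, where
\[
H(s|u)=s\ln(s/u)-s+u,\qquad u=\big(q\rho x_6,\ q(1-\rho)x_6,\ qx_7,\ rx_6,\ rx_8\big),
\]
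over $x\in[0,\infty)^8$ with $x_1=x_5$, $x_3=x_4+x_5$, $x_6+x_7+x_8=1$ and $x_2+x_3=y$. It agrees with \eqref{eq:rate}. Indeed, with $c=(\beta/\phi,\ 1/(\alpha\phi),\ 1/\alpha,\ 1/\phi,\ 1/\beta)$, the constraints give $\sum_ix_i\ln c_i=-y\Lambda(\theta)$ and $\sum_i(1-c_i)u_i=\theta$. Hence
\[
\sum_iH(x_i|u_i)=\theta-y\Lambda(\theta)+\sum_iH(x_i|c_iu_i).
\]
The last sum is nonnegative. When $\Lambda'(\theta)=1/y$, it vanishes at the admissible point with $x_6=y/(q+r-\theta)$ and $x_i=c_iu_i$ for $i\le5$. At $y=0$ both formulas give $\min(q,r)$.
\end{remark}

\end{document}
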